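\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Nfull}{N_{\mathrm{full}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The exact exponent of population recovery with bit-flip noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{population recovery} one learns an arbitrary distribution on $\{0,1\}^n$, to $\ell_\infty$-accuracy $\eps$, from noisy samples. For bit-flip noise with correlation $\nu$, De, O'Donnell and Servedio and, independently, Polyanskiy, Suresh and Wu found the logarithm of the sample complexity $N$ up to a constant factor, provided that $\nu$ is not too small. We remove both limitations. We find the order of $\ln N$ for all $n$, $\nu$ and $\eps\le1/4$. As $n$ and $N$ grow, we find $\ln N$ up to a factor $1+o(1)$, at every noise rate and for fixed as well as vanishing $\eps$. For example, if $\nu$ is fixed and $1\ll\ln(1/\eps)\ll n$, then
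\[
\ln N\sim\kappa\Big(\frac{1-\nu^2}{4\nu^2}\,n\ln^2(1/\eps)\Big)^{1/3},
\]
where the constant $\kappa=3.8\ldots$ is given by an explicit least-squares problem.
\end{abstract}

\section{Introduction}

\subsection{The bit-flip noise population recovery problem}

Let $\calD$ be an unknown distribution on $\{0,1\}^n$ and let $0<\nu<1$ be known. A \emph{sample} is a string drawn from $\calD$ in which each bit has then been flipped, independently, with probability $\beta=(1-\nu)/2$. In the \emph{full recovery} problem \cite{DRWY12,WY12} the learner must produce a function $\widehat\calD:\{0,1\}^n\to\R$ with $\|\widehat\calD-\calD\|_\infty\le\eps$. In the \emph{estimation} problem it must approximate $\calD(x)$ to within $\eps$ for a single given $x$.

We write $\Nfull$ and $N$ for the least positive numbers of samples that solve these two problems with probability at least $2/3$ for every $\calD$. Throughout,
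\[
L=\ln(1/\eps),\qquad \mu=\frac{1-\nu^2}{4\nu^2}=\frac{\beta(1-\beta)}{\nu^2}.
\]
Note that $\mu\ge\beta$. The open unit disk is $\D$ and the open upper half-plane is $\HH$. For a power series $Q$, $\|Q\|_1$ is the $\ell_1$-norm of its coefficient sequence.

\subsection{Our results}

Our first theorem gives the sample complexity up to polynomial factors, with no assumption relating the three parameters.

\begin{theorem}\label{thm:order}
For all $n\ge1$, $0<\nu<1$ and $0<\eps\le1/4$, both $\ln(2N)$ and $\ln(2\Nfull)$ are within absolute constant factors of
\[
\begin{cases}
L+(\mu nL^2)^{1/3}&\text{if }L\le\nu^4n,\\[2pt]
\sqrt{nL}\,\ln\dfrac{eL}{\nu^4n}&\text{if }\nu^4n\le L\le n,\\[6pt]
L+n\ln(1/\nu)&\text{if }L\ge n.
\end{cases}
\]
\end{theorem}

The first case is essentially due to De, O'Donnell and Servedio \cite{DOS17} and to Polyanskiy, Suresh and Wu \cite{PSW17}. For smaller $\nu$ their bounds do not meet. The lower bound of \cite{PSW17} on $\ln N$ has order $\min\{\nu^2n,(\mu nL^2)^{1/3}\}$, and the lower bound construction of \cite{DOS17} assumes $\nu^4n\ge2\ln(2/\eps)$. At $\nu=n^{-1/2}$ and constant $\eps$, for instance, these results place $\ln N$ between a constant and $O(n^{2/3})$. The true order is $\sqrt n\ln n$. In particular, the lower bound in Theorem~1.1 of the March 2017 version of \cite{DOS17} does not hold on the whole range $\nu\ge L/n$ in which it is stated.

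Our main theorem removes the constant factors. It needs two definitions. First, put
\[
\rho(w)=\max\{1,|w|^2\}+\mu|1-w|^2 .
\]
Call a subharmonic function $u$ on $\C$ \emph{$t$-admissible} if
\begin{equation}\label{eq:adm}
u(w)\le\min\big\{\ln^+|w|,\ \tfrac12(\ln\rho(w)-t)\big\}\qquad\text{for all }w\in\C,
\end{equation}
and for $\ell>0$ define
\[
E(\ell)=E_\nu(\ell)=\sup\{t:\text{some $t$-admissible $u$ has }u(0)\ge-\ell\}.
\]
This function does not depend on $n$. Second, put $S_\lambda(w)=\exp\big(-\lambda\frac{1+w}{1-w}\big)$ for $\lambda>0$, and define
\[
\eps^*(\lambda)=\sup\{Q(0):\|Q\|_1\le1,\ Q/S_\lambda\text{ is bounded on }\D\},\qquad
\Lambda(\eps)=\sup\{\lambda:\eps^*(\lambda)\ge\eps\},
\]
where $Q$ ranges over real power series. The quantity $\Lambda=\Lambda(\eps)$ depends on $\eps$ alone. It is positive for $\eps<1/2$ and equals $L-O(\ln L)$ as $\eps\to0$. A reader interested only in $\eps\to0$ may read $L$ for $\Lambda$.

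\begin{theorem}\label{thm:main}
Let $n\to\infty$, and let $\nu\in(0,1)$ and $\eps\in(0,1/2)$ depend on $n$ in any way such that $\limsup\eps<1/2$ and $n(1-\nu)+1/\eps\to\infty$. Then
\[
\ln N\ \sim\ \ln\Nfull\ \sim\ n\,E_\nu(\Lambda/n).
\]
\end{theorem}

The last hypothesis only excludes the case in which a bounded number of samples suffices. We can evaluate the exponent in each of the three principal regimes. Let $\calF$ be the set of holomorphic maps $F:\HH\to\HH$ with $F(\zeta)-\zeta$ bounded. Using the boundary values of $F$, put
\begin{equation}\label{eq:kappa}
I=\inf_{F\in\calF}\int_{-1}^1|F(x)|^2\,dx,\qquad \kappa=3\,(\pi^2I/2)^{1/3}.
\end{equation}

\begin{theorem}\label{thm:explicit}
We have $3.80<\kappa<3.84$. Under the hypotheses of Theorem~\ref{thm:main},
\[
\ln N\sim
\begin{cases}
\kappa\,(\mu n\Lambda^2)^{1/3}&\text{if }\Lambda=o(\nu^4(1-\nu)n),\\[2pt]
\sqrt{n\Lambda/2}\;\ln\dfrac{\Lambda}{\nu^4n}&\text{if }\nu^4n=o(\Lambda)\text{ and }\Lambda=o(n),\\[6pt]
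2\Lambda+n\ln(1+\mu)&\text{if }\Lambda\ge n\ln\frac{1+2\mu}{1+\mu}.
\end{cases}
\]
\end{theorem}

Thus for fixed $\nu$ and $\eps$ the ratio $n^{-1/3}\ln N$ converges, to $\kappa(\mu\Lambda^2)^{1/3}$. To our knowledge even the existence of this limit is new. The constants in the exponent are unspecified in \cite{DOS17,PSW17}, and also in the recent extension of their algorithms to a more general channel by O'Donnell and Sharma \cite{OS25}.

Theorem~\ref{thm:main} also holds in the transitions between the three regimes, but we have no closed form for $E$ there, and none for $I$. We do not treat erasure noise, whose dimension-free exponent was found in \cite{PSW17}.

\subsection{Our techniques}

We start from the duality between linear estimators and pairs of hard distributions, and from its translation into a question about polynomials \cite{MS13,DOS17,PSW17,PW19}. The earlier analyses of bit-flip noise bound a polynomial on the unit circle. This controls total variation distance, which determines $\ln N$ only up to a factor of $2$. We show that Hellinger distance is controlled by a bound $|Q|\le\delta\rho^{n/2}$ on the \emph{whole plane}. Taking logarithms leads to \eqref{eq:adm}.

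To return from subharmonic functions to polynomials we use a sharp $L^2$ extension theorem, followed by a smoothing step that controls $\|Q\|_1$. We then study $E$ by conformal mapping.

\section{Preliminaries}

\subsection{Preliminary reductions}

We recall the standard symmetrization (see \cite{DOS17,PSW17}). In the estimation problem we may take $x=0^n$. Let the row vector $p=(p_0,\dots,p_n)$ be the law of the Hamming weight under $\calD$, so that the goal is to estimate $p_0$. The weight of a sample has law $pA$, where
\begin{equation}\label{eq:gf}
\sum_jA_{ij}z^j=(\beta+(1-\beta)z)^i(1-\beta+\beta z)^{n-i}.
\end{equation}
For permutation-invariant $\calD$ the weight is a sufficient statistic.

For $\eps\le1/3$, moving mass $3\eps$ from $0^n$ to a neighboring string changes the law of a sample by $3\eps\nu$ in total variation. Hence
\begin{equation}\label{eq:trivial}
N\ge1/(9\eps\nu).
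\end{equation}

The usual reduction from full recovery to estimation loses a factor that grows with $n$. This is too much when the noise is very light, so we use the following version.

\begin{lemma}\label{lem:full}
For $\eps<1/2$ we have $N\le\Nfull\le O\big((1+n\mu)^2\ln(2/\eps)\big)\cdot N$.
\end{lemma}
\begin{proof}
By taking medians, $O(N\ln(2k))$ samples suffice to estimate the probabilities of $k$ given strings simultaneously. If $n\beta^2>1/6$, take $k=2^n$ and note that $n<6(n\mu)^2$.

Otherwise, the coordinatewise majority of three noisy copies of $x$ equals $x$ with probability at least $1-3n\beta^2\ge1/2$. Draw $O(\ln(2/\eps)/\eps)$ samples and list the majorities of all triples. With probability at least $0.9$ the list contains every $x$ with $\calD(x)>\eps$. Estimate the listed strings from fresh samples and output $0$ elsewhere. Finally, $1/\eps=O(N)$ by \eqref{eq:trivial}.
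\end{proof}

\subsection{Summable power series and the function $\Lambda$}

The next fact follows from Parseval's identity for $f'$ and the Cauchy--Schwarz inequality.

\begin{fact}\label{fact:l1}
If $f$ is holomorphic with $|f|,|f'|\le B$ on $\D$, then $\|f\|_1\le3B$. If a sequence of such functions, with a common $B$, converges locally uniformly, then it converges in $\|\cdot\|_1$.
\end{fact}

For $0<\eta\le1/2$ define
\[
\phi_\eta(w)=\eta+(1-\eta)w,\qquad(\T_\eta f)(w)=(1-w)^4f(\phi_\eta(w)).
\]
Then $\rho\circ\phi_\eta\le\rho$ on $\C$. The identity $1-|\phi_\eta(w)|^2=(1-\eta)(1-|w|^2)+\eta(1-\eta)|1-w|^2$ gives
\begin{equation}\label{eq:phi}
1-|\phi_\eta(w)|\ge\eta|1-w|^2/4\qquad(w\in\D).
\end{equation}

\begin{lemma}\label{lem:smooth}
If $f$ is holomorphic with $|f(w)|\le B/(1-|w|)$ on $\D$, then $\|\T_\eta f\|_1=O(B/\eta^2)$. If $f_n\to f$ locally uniformly, with a common $B$, then $\|\T_\eta f_n-\T_\eta f\|_1\to0$.
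\end{lemma}
\begin{proof}
Cauchy's estimate gives $|f'(w)|\le4B/(1-|w|)^2$. By \eqref{eq:phi}, $\T_\eta f$ and its derivative are $O(B/\eta^2)$ on $\D$. Apply Fact~\ref{fact:l1}.
\end{proof}

Let $\chi_k(w)=1-\frac1k\sum_{j=1}^kw^j$, so that $\chi_k(0)=1$ and $\chi_k(1)=0$. As $k\to\infty$,
\begin{equation}\label{eq:chi}
\|\chi_kQ-Q\|_1\to0\qquad\text{whenever }\|Q\|_1<\infty\text{ and }Q(1)=0.
\end{equation}
Indeed, this holds by telescoping for polynomial multiples of $1-w$. These are dense among such $Q$, and $\|\chi_k\|_1=2$.

\begin{lemma}\label{lem:Lambda}
The function $\eps^*$ is strictly decreasing. The function $\Lambda$ is positive and continuous on $(0,1/2)$, and $L-\ln(1+L)-O(1)\le\Lambda(\eps)\le L$.
\end{lemma}
\begin{proof}
We have $|S_\lambda|=1$ on the unit circle except at $1$. So every $Q$ allowed in the definition of $\eps^*(\lambda)$ satisfies $|Q|\le|S_\lambda|$ on $\D$. Hence $\eps^*(\lambda)\le e^{-\lambda}$, and the supremum is attained by Montel's theorem.

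Fact~\ref{fact:l1} gives $\|(1-w)^2S_\lambda\|_1=O(1+\lambda)$, so $\eps^*(\lambda)=\Omega(e^{-\lambda}/(1+\lambda))$. This proves the bounds on $\Lambda$. The same fact shows that $(1-w)\chi_kS_\lambda\to(1-w)\chi_k$ in $\|\cdot\|_1$ as $\lambda\to0$. The limit has constant term $1$ and norm at most $2+2/k$. Thus $\Lambda(\eps)>0$ for $\eps<1/2$.

Now let $Q=\sum c_jw^j$ attain $\eps^*(\lambda)$. Then $\sum_{j\ge1}c_j=-c_0<0$. If all $c_j$ with $j\ge1$ were nonpositive, we would have $Q(x)\ge c_0(1-x)$ on $[0,1]$, contradicting $|Q|\le|S_\lambda|$. So both signs occur among them. For $0<\eta<1$ let $\sigma(w)=(1-\eta)w/(1-\eta w)$. For $j\ge1$, the coefficients of $\sigma^j$ are nonnegative, sum to $1$, and are positive from degree $j$ on. Therefore $\|Q\circ\sigma\|_1<1$. Since $\sigma(0)=0$ and $S_\lambda\circ\sigma=e^{-\lambda\eta}S_{(1-\eta)\lambda}$, rescaling gives $\eps^*((1-\eta)\lambda)>\eps^*(\lambda)$. Finally, the generalized inverse of a strictly decreasing function is continuous.
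\end{proof}

\section{Reduction to an analytic problem}

\subsection{From samples to polynomials}

\begin{proposition}\label{prop:alg}
Let $0<\eps'<\eps$ and $\delta>0$. Then either $N\le\lceil3\delta^{-2}(\eps'/(\eps-\eps'))^2\rceil$, or there is a real polynomial $Q$ of degree at most $n$ with $\|Q\|_1\le1$, $Q(0)=\eps'$ and $|Q|\le\delta\rho^{n/2}$ on $\C$.
\end{proposition}
\begin{proof}
For a column vector $g$ put $\|g\|_*^2=\max_i\sum_jA_{ij}|g_j|^2$. Let $e_0=(1,0,\dots,0)^\top$. Suppose that some real $g$ has $\|Ag-e_0\|_\infty\le\eps'$ and $\|g\|_*\le\eps'/\delta$. For a sample $y$ of weight $|y|$, the value $g_{|y|}$ estimates $p_0$ with bias at most $\eps'$ and variance at most $(\eps'/\delta)^2$. Averaging and Chebyshev's inequality give the first alternative.

If there is no such $g$, the separating hyperplane theorem gives a real row vector $c$ with
\[
c_0>\eps'\|c\|_1+(\eps'/\delta)\max_{\|g\|_*\le1}cAg .
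\]
Scale so that $c_0=\eps'$. Then $\|c\|_1\le1$ and $|cAg|\le\delta\|g\|_*$ for all real $g$. The last inequality extends to complex $g$ by rotating and taking real parts.

Given $w\in\C$, put $a_0=1+\beta(1-w)/\nu$ and $a_1=a_0-(1-w)/\nu$. If $b$ is a noisy copy of the bit $0$, then $a_b$ has mean $1$. If $b$ is a noisy copy of $1$, it has mean $w$. Its variance is $\mu|1-w|^2$ in both cases. So $g_j=a_1^ja_0^{n-j}$ has $(Ag)_i=w^i$ and $\|g\|_*^2=\rho(w)^n$. Take $Q(w)=\sum c_iw^i$.
\end{proof}

The converse holds with the same power of $\delta$. Part (b) below avoids losing powers of $n$ when the noise is light.

\begin{proposition}\label{prop:hard}
Let $\theta,\delta\in(0,1)$. Let $Q$ be a real polynomial of degree at most $n$ with $\|Q\|_1\le1$ and $Q(0)\ge(1+\theta)\eps$. Then $N=\Omega_\theta(\delta^{-2}J^{-3})$ in each of the following cases:
\begin{enumerate}
\item[(a)] $|Q|\le\delta\rho^{n/2}$ on $\C$, and $J=n$;
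\item[(b)] $|Q|\le\delta\rho^{n/2}$ on $\overline\D$, and $J=\lceil8(1+n\mu)\ln(1/\delta)\rceil\le n/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $N\ge1$, we may assume $\delta\le\theta/8$. Put $s=1-1/(2+n\mu)$ and
\[
\widetilde Q(w)=Q(sw)-Q(s)w=\sum_ic_iw^i .
\]
By convexity $|1-sw|^2\le|1-w|^2+1-s$, so $\rho(sw)^n\le e\rho(w)^n$. Hence $|Q(s)|\le2\delta$, and $|\widetilde Q|\le4\delta\rho^{n/2}$ on $\C$ or on $\overline\D$ respectively. Also $c_0=Q(0)$, $\sum c_i=0$ and $\|c\|_1\le1+2\delta$.

We first bound the entries of $r=cA$. By \eqref{eq:gf},
\[
\sum_jr_jz^j=(1-\beta+\beta z)^n\,\widetilde Q(w),\qquad w=\frac{\beta+(1-\beta)z}{1-\beta+\beta z}.
\]
Here $|w|\le1$ exactly when $|z|\le1$. Using $1-w=\nu(1-z)/(1-\beta+\beta z)$, we compute
\[
|1-\beta+\beta z|^2\rho(w)=\max\{1-\beta+\beta|z|^2,\ \beta+(1-\beta)|z|^2\}.
\]
Fix $j\le J$. Let $\gamma_j$ be the point of $[\beta,1-\beta]$ nearest to $j/n$, and let $x=j(1-\gamma_j)/((n-j)\gamma_j)$. On the circle $|z|^2=x$ the maximum above equals $1-\gamma_j+\gamma_jx$. In case (b) we have $x\le1$. Write $b_\gamma$ for the mass function of $\mathrm{Bin}(n,\gamma)$. Cauchy's estimate on this circle, or its limit if $j\in\{0,n\}$, gives
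\begin{equation}\label{eq:rj}
r_j^2\le16\delta^2\,\frac{(1-\gamma_j+\gamma_jx)^n}{x^j}=16\delta^2\,\frac{b_{\gamma_j}(j)}{b_{j/n}(j)}\le16\delta^2(4j+2)\,b_{\gamma_j}(j).
\end{equation}
The last step holds because $j$ is the mode of $b_{j/n}$, which by Markov's inequality has at least half its mass on $\{0,\dots,2j\}$.

In case (b) we must also consider $j>J$. Such an output weight requires an input weight above $J/2$ or more than $J/2$ flips. So
\begin{equation}\label{eq:tail}
\sum_{j>J}|r_j|\le s^{J/2}+2e^{2n\beta-J/2}\le3\delta^2 .
\end{equation}

We now build the hard pair. Each $b_\gamma$ with $\gamma\in[\beta,1-\beta]$ is the image under $A$ of a binomial law. So some probability vector $\bar p$ has $\bar pA=\frac1{J+1}\sum_{j\le J}b_{\gamma_j}$. Put $\alpha=2/(1+\theta/2)$ and $\omega=1-\alpha\|c\|_1/2\ge\theta/6$. With $c^\pm$ the positive and negative parts of $c$, let
\[
p=\alpha c^++\omega\bar p,\qquad p'=\alpha c^-+\omega\bar p .
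\]
These are probability vectors with $p_0-p_0'>2\eps$. By \eqref{eq:rj} and \eqref{eq:tail},
\[
\sum_j\Big(\sqrt{(pA)_j}-\sqrt{(p'A)_j}\Big)^2\le\sum_{j\le J}\frac{\alpha^2r_j^2}{\omega(\bar pA)_j}+\alpha\sum_{j>J}|r_j|=O(\delta^2J^3/\theta).
\]
An estimator must distinguish $pA$ from $p'A$. Distinguishing two laws at squared Hellinger distance $H^2$ takes $\Omega(1/H^2)$ samples.
\end{proof}

\subsection{From polynomials to subharmonic functions}

For $t\ge0$ there is a largest $t$-admissible function, which we call $u_t$. Indeed, the constant $-t/2$ is admissible, and since the right side of \eqref{eq:adm} is continuous, so is the upper regularization of the supremum of all admissible functions. We have $u_t(\bar w)=u_t(w)$ and
\[
u_0(0)=0,\qquad u_t-s/2\le u_{t+s}\le u_t\quad(s\ge0),\qquad2u_t(0)\le\ln(1+\mu)-t .
\]
It follows that
\begin{equation}\label{eq:basic}
u_{E(\ell)}(0)=-\ell,\qquad2\ell\le E(\ell)\le2\ell+\ln(1+\mu).
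\end{equation}
Admissible pairs $(u,t)$ form a convex set, so $E$ is concave. In particular
\begin{equation}\label{eq:concave}
E(\ell)\le E(c\ell)\le cE(\ell)\qquad(c\ge1).
\end{equation}

If $Q$ is as in Proposition~\ref{prop:alg} with $\delta=e^{-nt/2}$, then $\frac1n\ln|Q|$ is $t$-admissible. Take $\eps'=\eps/2$ and let $t$ decrease to $E(\ln(2/\eps)/n)$. We get, for all parameters,
\begin{equation}\label{eq:upper}
N\le4\exp\big(nE(\ln(2/\eps)/n)\big).
\end{equation}

\paragraph{Running time.} The vector $g$ in Proposition~\ref{prop:alg} solves a convex program in $n+1$ variables, and an approximate solution suffices. So the ellipsoid method finds it in time polynomial in $n$ and the bit lengths of the parameters. When $\eps\to0$, constant factors in $\eps$ do not affect the exponent, by \eqref{eq:concave}. The branch-and-prune reduction \cite{DRWY12} then solves full recovery in time $N^{1+o(1)}$ times a polynomial in $n$, $1/\eps$ and these bit lengths.

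\subsection{From subharmonic functions back to polynomials}

We use the following special case of a theorem of Berndtsson. Integrals over planar sets are with respect to area.

\begin{theorem}[Theorem 1.1 of \cite{Ber06}]\label{thm:B}
Let $\varphi(\tau,w)$ be plurisubharmonic on $\C^2$. Let $B(\tau)$ be the maximum of $|f(0)|^2$ over entire $f$ with $\int_\C|f|^2e^{-\varphi(\tau,\cdot)}\le1$. Then $\ln B$ is subharmonic or identically $-\infty$.
\end{theorem}

The next lemma is a form of the Ohsawa--Takegoshi extension theorem with sharp constant. The idea of deducing such statements from Theorem~\ref{thm:B} is due to Berndtsson and Lempert \cite{BL16}.

\begin{lemma}\label{lem:ext}
Let $t\ge0$, and let $m\ge1$ and $K\ge2$ be integers. There is a real polynomial $f$ of degree at most $m+K$ with $f(0)=e^{mu_t(0)}$ and
\begin{equation}\label{eq:L2}
\int_\C|f|^2e^{-2mu_t}\max\{1,|w|\}^{-2K}\le\frac{\pi K}{K-1}.
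\end{equation}
It satisfies $|f(w)|\le2/(1-|w|)$ on $\D$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:B} to $\varphi(\tau,w)=2mu_t(\tau w)+2K\ln^+|w|$. The function $B$ is radial, so
\[
B(1)\ge B(0)\ge e^{2mu_t(0)}(K-1)/(\pi K),
\]
where the second inequality comes from constant functions. This gives an entire $f$ satisfying \eqref{eq:L2} with the stated value at $0$. Averaging $f(w)$ with $\overline{f(\bar w)}$ makes its coefficients real. Since $u_t\le\ln^+|w|$, finiteness of the integral forces $f$ to be a polynomial of degree at most $m+K$. Finally $\int_\D|f|^2\le2\pi$, and the mean value inequality gives the pointwise bound.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $f$ be as in Lemma~\ref{lem:ext}, let $0<\eta\le1/2$, and let $R$ be a real polynomial with $m+K+4+\deg R\le n$. Suppose that $Q=R\cdot\T_\eta f$ has $\|Q\|_1\le1$ and $Q(0)\ge(1+\theta)\eps$, where $0<\theta<1$. Then
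\[
\ln N\ge mt-O_\theta(\ln Z),\qquad Z=2+n\mu+mt+\|R\|_1+1/\eta .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:adm} and \eqref{eq:L2}, $\int_\C|f|^2\rho^{-(m+K)}\le2\pi e^{-mt}$. The function $\ln\rho$ is $(2+4\mu)$-Lipschitz on $\C$ and $4\mu$-Lipschitz on $\D$. Apply the mean value inequality on a disk about $w$ of radius $1/(n(1+\mu))$, or of radius $(1-|w|)/(1+n\mu)$. This gives
\[
|f(w)|\le e^{-mt/2}\rho(w)^{(m+K)/2}\cdot
\begin{cases}O(n(1+\mu))&\text{on }\C,\\ O\big((1+n\mu)/(1-|w|)\big)&\text{on }\D.\end{cases}
\]
Now use \eqref{eq:phi}, together with $\rho\circ\phi_\eta\le\rho$, $|1-w|^4\le16\rho^2$ and $|R|\le\|R\|_1\rho^{(\deg R)/2}$. For $\delta=CZ^3e^{-mt/2}$, with $C\ge1$ an absolute constant, we get
\[
|Q|\le\delta\rho^{n/2}\ \text{ on }\overline\D,\qquad|Q|\le n\delta\rho^{n/2}\ \text{ on }\C .
\]
The claim is trivial if $\delta\ge1$. Otherwise the number $J$ in Proposition~\ref{prop:hard}(b) is $O(Z^2)$. If $J\le n/2$, apply part (b). If not, then $n=O(Z^2)$, and we apply part (a) with $n\delta$ in place of $\delta$; the claim is again trivial if $n\delta\ge1$.
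\end{proof}

\section{Circle bounds for $E$}

The bounds in this section use one conformal map. Fix $0<d<1$, put $b=\sqrt{(1-d)/(1+d)}$, and for $\zeta\in\D$ let
\[
w=\frac{(b-\zeta)(1+b\zeta)}{(b+\zeta)(1-b\zeta)},\qquad\text{so that}\qquad s:=\frac{1-w}{1+w}=\frac{1-b^2}{b}\cdot\frac{\zeta}{1-\zeta^2}.
\]
The second formula shows that $\zeta\mapsto w$ maps $\D$ conformally onto the Riemann sphere minus the arc
\[
\Gamma_d=\{w:|w|=1,\ |1-w|\ge2d\},
\]
and that $|w|<1$ corresponds to $\Re\zeta>0$. The points $\zeta=0,b,-b$ go to $w=1,0,\infty$. Replacing $\zeta$ by $-\zeta$ replaces $w$ by $1/w$. Define
\[
g(\zeta)=\ln\Big|\frac{1+b\zeta}{b+\zeta}\Big|,\qquad G_d(w)=g(\zeta)+d\ln|\zeta|,
\]
and extend $G_d$ continuously by $0$ on $\Gamma_d$. Then $g(\zeta)-g(-\zeta)=\ln|w|$, and $G_d(0)=-h(d)$, where
\[
h(d)=\tfrac12\big[(1+d)\ln(1+d)+(1-d)\ln(1-d)\big]=\sum_{k\ge1}\frac{d^{2k}}{2k(2k-1)} .
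\]
Thus $d^2/2\le h(d)\le d^2$, and $h$ maps $(0,1)$ onto $(0,\ln2)$. This arc and its potential are familiar from the study of polynomials with a zero of high order at $1$ \cite{LSV79}. We verify the properties we need.

\subsection{A lower bound on $E$}

Note that $\rho(w)=|w|^2\rho(1/\bar w)$. So if $u(w)\le u(1/\bar w)+\ln|w|$ for $|w|>1$, it is enough to check \eqref{eq:adm} on $\overline\D$.

\begin{lemma}\label{lem:G}
For $0<\gamma\le1$, the function $\gamma G_d$ is $t$-admissible with $t=\gamma d\ln\dfrac{\mu d}{e^2\gamma}$.
\end{lemma}
\begin{proof}
The function $G_d$ is subharmonic on $\C\setminus\Gamma_d$. An interior point of $\Gamma_d$ has two preimages $\zeta=e^{i\varphi}$ and $-\bar\zeta$, at which $|dw/d\zeta|$ is the same. So the sum of the two normal derivatives of $G_d$ pointing away from the arc is a positive multiple of
\[
\frac{1-b^2}{1+b^2+2b\cos\varphi}+\frac{1-b^2}{1+b^2-2b\cos\varphi}-2d .
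\]
This is nonnegative by convexity, since $d=(1-b^2)/(1+b^2)$. The two endpoints are removable, so $G_d$ is subharmonic on $\C$.

On the rest of the unit circle $\zeta$ is imaginary. With $y=|\zeta|^2$ we have $2G_d=d\ln y+\ln\frac{1+b^2y}{b^2+y}$ there. This vanishes at $y=1$, and its derivative with respect to $\ln y$ is
\[
d-\frac{(1-b^4)y}{(1+b^2y)(b^2+y)}\ge d-\frac{1-b^4}{(1+b^2)^2}=0 .
\]
So $G_d\le0$ on the unit circle, and hence on $\overline\D$.

For $\Re\zeta\ge0$ we have $g(\zeta)\le\ln(1/b)$. Also $|\zeta|\le2b|s|/(1-b^2)=|s|\sqrt{1-d^2}/d$. The expression $\ln(1/b)+\frac d2\ln(1-d^2)$ vanishes at $d=0$ and has derivative $1+\frac12\ln(1-d^2)\le1$, so it is at most $d$. Hence $G_d\le d\ln(e|s|/d)$ on $\overline\D$. If $|1-w|\le1$ then $|s|\le|1-w|$. Using $G_d\le0$ when $|1-w|>1$, we conclude that
\[
G_d(w)\le d\ln(e|1-w|/d)\qquad(w\in\overline\D).
\]

Put $\alpha=\gamma d$ and $x=\mu|1-w|^2$. Concavity of the logarithm gives $\alpha\ln(x/\alpha)\le\ln(1+x)$. So on $\overline\D$,
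\[
2\gamma G_d\le\alpha\ln\frac{e^2x}{\mu d^2}\le\ln\rho-\alpha\ln\frac{\mu d^2}{e^2\alpha}=\ln\rho-t .
\]
Since $G_d(w)=G_d(1/\bar w)+\ln|w|$, the remark before the lemma finishes the proof.
\end{proof}

\subsection{An upper bound on $E$}

\begin{lemma}\label{lem:Eupper}
For all $\ell>0$ and $0<d<1$,
\begin{align}
E(\ell)&\le\max\{3\ell,\ (9\pi^2\mu\ell^2)^{1/3}\},\label{eq:E1}\\
d\ln(\mu d)-2d\ \le\ E(h(d))&\le d\ln(2+\mu d)+68d.\label{eq:E2}
\end{align}
\end{lemma}
\begin{proof}
Let $u$ be $t$-admissible, with $t\ge0$ and $u(0)\ge-\ell$. The mean value inequality on the unit circle gives
\[
\ell\ge\frac1{4\pi}\int_{-\pi}^\pi(t-\mu\theta^2)_+\,d\theta\ge\min\Big\{\frac t3,\ \frac{t^{3/2}}{3\pi\sqrt\mu}\Big\},
\]
which is \eqref{eq:E1}. The lower bound in \eqref{eq:E2} is Lemma~\ref{lem:G} with $\gamma=1$.

For the upper bound, let $\ell=h(d)$ and $v(\zeta)=u(w)-g(\zeta)$. We have
\[
v(\zeta)\le\ln^+|w|-g(\zeta)=-\min\{g(\zeta),g(-\zeta)\}\le0 .
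\]
So $v$ extends across $\zeta=-b$ to a subharmonic function on $\D$. Also $v(b)\ge d\ln b$, because $u(0)\ge G_d(0)$.

Put $x=(2+\mu d)^{-1/2}$ and consider the circle $|\zeta|=bx$. Since $1-b^2\le2d$, on this circle we have $|s|\le4dx$ and
\[
g(\pm\zeta)\ge\ln\frac{1+b^2x}{b(1+x)}\ge\ln(1/b)-2d .
\]
Also $\ln\rho(w)\le2\ln^+|w|+4\mu|s|^2\le2\ln^+|w|+64d$ there. So $v\le-M$ on this circle, where $2M=t-68d-2\ln b$. The three-circles theorem for subharmonic functions gives
\[
d\ln b\le v(b)\le-M\,\frac{\ln b}{\ln(bx)} .
\]
Hence $M\le d\ln(1/(bx))$, and so $t\le d\ln(1/x^2)+68d+2(1-d)\ln b$. The last term is negative.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:order}
Up to absolute constant factors,
\[
E(\ell)\asymp\begin{cases}\ell+(\mu\ell^2)^{1/3}&\text{if }\ell\le\nu^4,\\ \sqrt\ell\,\ln(e\ell/\nu^4)&\text{if }\nu^4\le\ell\le1,\\ \ell+\ln(1/\nu)&\text{if }\ell\ge1.\end{cases}
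\]
Moreover, $E(\ell)=2\ell+\ln(1+\mu)$ for $\ell\ge\ln\frac{1+2\mu}{1+\mu}$. If $\ell\to0$ and $\ell/\nu^4\to\infty$, then $E(\ell)\sim\sqrt{\ell/2}\,\ln(\ell/\nu^4)$.
\end{corollary}
\begin{proof}
Let $u(w)=\ln|1-\frac\mu{1+\mu}w|-\ell$. By Cauchy--Schwarz, $|1+\mu(1-w)|^2\le(1+\mu)\rho(w)$, so $2u\le\ln\rho-2\ell-\ln(1+\mu)$. If $\ell\ge\ln\frac{1+2\mu}{1+\mu}$, then also $u\le\ln^+|w|$. With \eqref{eq:basic}, this proves the exact formula, and hence the case $\ell\ge1$. The asymptotic formula follows from \eqref{eq:E2}, since there $d\sim\sqrt{2\ell}$ and $\mu d\asymp\sqrt{\ell/\nu^4}\to\infty$.

Let $\ell\le\nu^4$. The upper bound is \eqref{eq:E1}. If $\ell\ge\mu/e^3$, the lower bound follows from $E(\ell)\ge2\ell$. Otherwise take $d=e(\ell/\mu)^{1/3}$ and $\gamma=\mu d/e^3=(\mu^2\ell)^{1/3}/e^2\le1$. Then $\gamma h(d)\le\gamma d^2=\ell$, and Lemma~\ref{lem:G} gives $E(\ell)\ge\gamma d=(\mu\ell^2)^{1/3}/e$.

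Let $\nu^4\le\ell\le1$, and choose $d\asymp\sqrt\ell$ with $h(d)=\ell/2$. The upper bound follows from \eqref{eq:concave} and \eqref{eq:E2}. So does the lower bound if $\ell/\nu^4$ exceeds a large constant, since then $\mu d\asymp\sqrt{\ell/\nu^4}$. Otherwise $E(\ell)\ge E(\nu^4)\asymp\nu^2\asymp\sqrt\ell$.
\end{proof}

For fixed $\eps$ we will also need the shape of the extremal function.

\begin{lemma}\label{lem:local}
Let $\ell\to0$ and $\ell/\mu\to0$, and put $t=E(\ell)$. Then $u_t(w)/\ell\to-\Re\frac{1+w}{1-w}$ locally uniformly on $\D$.
\end{lemma}
\begin{proof}
We have $t=o(\ln(1+\mu))$, by \eqref{eq:E1} when $\mu\le1$ and by \eqref{eq:E2} when $\mu\ge1$. Fix $d<1/2$. Eventually $\ln\rho>t$ on $\{w\in\D:|1-w|>2d\}$, so the right side of \eqref{eq:adm} is $0$ there. By maximality and Poisson modification, $u_t$ is harmonic on this set.

With $\gamma=\min\{1,\mu d/e^3\}$, Lemma~\ref{lem:G} shows that $\gamma G_d$ is $t'$-admissible for some $t'=\Omega_d(\ln(1+\mu))$. So eventually $\gamma G_d\le u_t\le0$ on $\overline\D$, and $u_t$ vanishes continuously on $\Gamma_d$.

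Use the coordinate $\xi=i\frac{1+w}{1-w}=re^{i\varphi}\in\HH$. Fix a large $R$ and take $d<1/(R+1)$. Eventually $-u_t/\ell$ is a nonnegative harmonic function on a half-disk of radius greater than $R$, vanishing on the diameter. By reflection it equals $\sum_{k\ge1}a_kr^k\sin k\varphi$. Nonnegativity and $|\sin k\varphi|\le k\sin\varphi$ give $|a_k|R^k\le ka_1R$. So
\[
-u_t/\ell=a_1\big(\Im\xi+O(|\xi|^2/R)\big)\qquad(|\xi|\le R/2).
\]
The value at $\xi=i$ is $1$ by \eqref{eq:basic}, so $a_1=1+O(1/R)$. Let $R\to\infty$.
\end{proof}

\section{Bounds on the sample complexity}

We first record that
\begin{equation}\label{eq:small}
\ln(2+n\mu)=O(nE(1/n)),\qquad\text{with $o$ in place of $O$ if $n\to\infty$ and $n\mu\to\infty$.}
\end{equation}
Indeed, if $n\nu^4\ge1$, Corollary~\ref{cor:order} gives $nE(1/n)\asymp1+(n\mu)^{1/3}$. Otherwise it gives $nE(1/n)\asymp\sqrt n\ln(e/(n\nu^4))$, while $\ln(2+n\mu)\le\frac32\ln(3n)+\frac12\ln(1/(n\nu^4))$.

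Now assume the hypotheses of Theorem~\ref{thm:main} and put $X=nE(\Lambda/n)$. Then $n\mu+\Lambda\to\infty$, and $\Lambda$ is bounded away from $0$. Using $X\ge2\Lambda$, \eqref{eq:concave} and \eqref{eq:small}, we get
\begin{equation}\label{eq:X}
X\to\infty,\qquad\ln(2+n\mu)+\ln(1+L)=o(X).
\end{equation}
By Lemma~\ref{lem:full} it therefore suffices to prove $\ln N\sim X$. Passing to subsequences, we may assume that either $\eps\to0$, or $\eps\to\eps_0\in(0,1/2)$ and $n\mu\to\infty$.

\subsection{Proof of Theorem~\ref{thm:main} for vanishing $\eps$}

Here $\Lambda\sim L$, so \eqref{eq:upper} and \eqref{eq:concave} give $\ln N\le(1+o(1))X$.

For the lower bound fix $0<\gamma<1$. Take $f$ from Lemma~\ref{lem:ext} with $K=2$, $m=n-6$ and $t=E((1-\gamma)L/n)$. Then $f(0)\ge\eps^{1-\gamma}$, and $|f|\le4$ for $|w|\le1/2$.

Consider the disk $|w|<1/2$ slit along $[\eta_0,1/2]$. The harmonic measure $\omega$ of the slit, seen from $0$, tends to $1$ as $\eta_0\to0$. Fix $\eta_0>0$ with $\omega>1-\gamma$. By the two-constants theorem, some $\eta\in[\eta_0,1/2]$ has $|f(\eta)|\ge(\eps^{1-\gamma}/4)^{1/\omega}$. Thus $|f(\eta)|/\eps\to\infty$.

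Let $R$ be the constant $c\eta_0^2\operatorname{sign}f(\eta)$, with $c>0$ a small absolute constant. By Lemma~\ref{lem:smooth}, $Q=R\cdot\T_\eta f$ has $\|Q\|_1\le1$, and eventually $Q(0)\ge2\eps$. Proposition~\ref{prop:transfer}, \eqref{eq:concave} and \eqref{eq:X} give $\ln N\ge(1-\gamma-o(1))X$. Let $\gamma\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:main} for $\eps\to\eps_0>0$}

Put $\lambda_0=\Lambda(\eps_0)$. By Lemma~\ref{lem:Lambda}, $\Lambda\to\lambda_0$. For fixed $\lambda>0$ and $t=E(\lambda/n)$, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:limit}
nu_t\to\ln|S_\lambda|\qquad\text{locally uniformly on }\D .
\end{equation}
By \eqref{eq:concave}, it is enough to show that $\ln N\le nt+O(1)$ when $\lambda>\lambda_0$, and that $\ln N\ge(1-o(1))nt$ when $\lambda<\lambda_0$.

\paragraph{The upper bound.} Let $\lambda>\lambda_0$ and fix $\eps'$ with $\eps^*(\lambda)<\eps'<\eps_0$. Apply Proposition~\ref{prop:alg} with $\delta=e^{-nt/2}$. Suppose that its second alternative holds for infinitely many $n$. The resulting polynomials satisfy $\ln|Q_n|\le nu_t$. By Montel's theorem and \eqref{eq:limit}, a subsequence converges to a real power series $Q$ with $\|Q\|_1\le1$, $Q(0)=\eps'$ and $|Q|\le|S_\lambda|$. This contradicts $\eps'>\eps^*(\lambda)$. So $N=O(e^{nt})$.

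\paragraph{The lower bound.} Let $\lambda<\lambda_0$. Then $\eps^*(\lambda)>\eps_0$ by Lemma~\ref{lem:Lambda}. So there is a real power series $Q_0=S_\lambda P$, with $P$ bounded on $\D$, such that $\|Q_0\|_1<1$ and $Q_0(0)>\eps_0$. Necessarily $Q_0(1)=0$.

Fix $\eta\in(0,1/2]$ with $Q_0(\eta)>\eps_0$. Composition with $\phi_\eta$ does not increase $\|\cdot\|_1$. So by \eqref{eq:chi} we can fix $k$ such that
\[
\chi_k^8\cdot(Q_0\circ\phi_\eta)=\Big[\Big(\frac{\chi_k}{1-w}\Big)^8\,\T_\eta P\Big]\cdot\T_\eta S_\lambda
\]
has norm less than $1$. Its constant term is $Q_0(\eta)$. Both factors on the right have finite norm, by Lemma~\ref{lem:smooth}. Truncating the bracketed factor gives a real polynomial $R$, independent of $n$, with
\begin{equation}\label{eq:R}
\|R\cdot\T_\eta S_\lambda\|_1<1,\qquad(R\cdot\T_\eta S_\lambda)(0)>\eps_0 .
\end{equation}

Take $f_n$ from Lemma~\ref{lem:ext} with $K=\lfloor\sqrt n\rfloor$ and $m=n-2K$. These form a normal family on $\D$. By \eqref{eq:L2}, \eqref{eq:limit} and Fatou's lemma, any limit $f$ satisfies
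\[
\int_\D|f/S_\lambda|^2\le\pi,\qquad(f/S_\lambda)(0)=1 .
\]
Orthogonality of the monomials forces $f/S_\lambda\equiv1$. This is where the sharp constant in \eqref{eq:L2} is needed. So $f_n\to S_\lambda$, and by Lemma~\ref{lem:smooth}, $R\cdot\T_\eta f_n\to R\cdot\T_\eta S_\lambda$ in $\|\cdot\|_1$. By \eqref{eq:R}, Proposition~\ref{prop:transfer} applies for large $n$ with a fixed $\theta>0$. With \eqref{eq:X}, it gives $\ln N\ge(1-o(1))nt$.\qed

\subsection{Proof of Theorem~\ref{thm:order}}

By Corollary~\ref{cor:order}, the expression in the theorem has the order of $\Phi=nE(L/n)$. The upper bounds follow from \eqref{eq:upper}, \eqref{eq:concave}, Lemma~\ref{lem:full} and \eqref{eq:small}.

Suppose that the lower bound fails. Then $\ln(2N)/\Phi\to0$ along some sequence of parameters, and so $\Phi\to\infty$. Recall from \eqref{eq:basic} that $\Phi\le2L+n\ln(1+\mu)$. If $n$ is bounded along a subsequence, then $\Phi=O(L+\ln(1/\nu))$ there, contradicting \eqref{eq:trivial}. Otherwise $n\to\infty$ and $n(1-\nu)+1/\eps\to\infty$. Since $\Lambda\asymp L$ for $\eps\le1/4$, this contradicts Theorem~\ref{thm:main}.\qed

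\section{Half-plane bounds and the constant $\kappa$}

The last two cases of Theorem~\ref{thm:explicit} follow from Theorem~\ref{thm:main} and Corollary~\ref{cor:order}. The first case follows from the next theorem, because $\beta\le\mu\le\nu^{-2}$.

\begin{theorem}\label{thm:kappa}
If $\ell/\mu\to0$ and $\mu^2\ell\to0$, then $E(\ell)\sim\kappa(\mu\ell^2)^{1/3}$.
\end{theorem}

Magnifying \eqref{eq:adm} near $w=1$ leads to a problem with no parameters. Let $\psi(z)=\frac12\min\{0,|z|^2-1\}$, and let $V$ be the largest subharmonic function on $\HH$ with $V\le\psi$. Then $-1/2\le V<0$.

By Poisson modification, $V$ is harmonic on the open set $\Omega=\{V<\psi\}$, which contains $\HH\cap\{|z|\ge1\}$. For real $x$, the function $\psi(x)-\Re\sqrt{-i(z-x)}$ is a harmonic minorant of $\psi$. So $V$ has boundary values $\psi$ on $\R$. By reflection, $V$ extends harmonically to $\{|z|>1\}\cup\{\infty\}$, and for some constant $a$,
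\begin{equation}\label{eq:Vinf}
V(z)=a\Im(1/z)+O(|z|^{-2}),\qquad|\nabla V(z)|=O(|z|^{-2})\qquad(z\to\infty).
\end{equation}
We also have $|\psi(z+x)-\psi(z)|\le|x|$ for real $x$, and $|\psi(cz)-\psi(z)|\le|\ln c|$ for $c>0$. By maximality $V$ inherits both inequalities. So $V$ is locally Lipschitz on $\HH$.

The next lemma is in the spirit of Poletsky's formula for envelopes in terms of analytic disks \cite{Pol91}.

\begin{lemma}\label{lem:a}
We have $a=\max_{R\ge0}(2R-IR^3)/(2\pi)$. Equivalently, $\kappa=(2/a)^{2/3}$.
\end{lemma}
\begin{proof}
For $F\in\calF$, the function $V\circ F$ is bounded and subharmonic. It is therefore at most the Poisson integral of $\psi(F(x))$. Evaluate at $iy$, multiply by $-y$, and let $y\to\infty$:
\begin{equation}\label{eq:disk}
a\ge\frac1{2\pi}\int_\R(1-|F(x)|^2)_+\,dx .
\end{equation}
Applying this to $RF(\zeta/R)$ and keeping only $|x|\le R$ gives $a\ge(2R-IR^3)/(2\pi)$ for all $R>0$.

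For the converse we show that $\Omega$ is simply connected. For $y>0$, the function $V(z+iy)-y\Im z-y^2/2$ is a subharmonic minorant of $\psi$, so it is at most $V(z)$. This says that $W=\frac12(|z|^2-1)-V$ is nondecreasing in $\Im z$. So $\Omega=\{W>0\}$ is preserved by upward translation. It contains the half-plane $\Im z>1$, and is thus contractible.

Let $F:\HH\to\Omega$ be a Riemann map. Its inverse extends by reflection across the boundary arc $\{x\in\R:|x|>1\}\cup\{\infty\}$. We may normalize so that $F(\zeta)=\zeta+O(1)$ at infinity and this arc corresponds to the complement of an interval $[-R,R]$. Then $F\in\calF$, and $|F|\le1$ almost everywhere on $[-R,R]$. Now $V\circ F$ is harmonic, and $V=\psi$ on $\partial\Omega$. So equality holds in \eqref{eq:disk}, and
\[
2\pi a=2R-\int_{-R}^R|F(x)|^2\,dx\le2R-IR^3 .
\]
The maximum over $R$ is at $R^2=2/(3I)$, which gives $(2/a)^2=27\pi^2I/2=\kappa^3$.
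\end{proof}

In the next two subsections $t$ is a constant multiple of $(\mu\ell^2)^{1/3}$, and
\[
Y=2\sqrt{\mu/t},\qquad z=z(w)=iY\,\frac{1-w}{1+w}.
\]
The hypotheses of Theorem~\ref{thm:kappa} say that $Y\to\infty$ and $tY\to0$. If $t=\kappa(\mu\ell^2)^{1/3}$, then $at/Y=\ell$ by Lemma~\ref{lem:a}.

\subsection{An upper bound on $E$}

Fix $\eta>0$ and let $t=(1+\eta)\kappa(\mu\ell^2)^{1/3}$. On $\D$ we have $\ln\rho\le\mu|1-w|^2\le t|z|^2$. So $u_t/t\le\psi(z)$, and hence $u_t/t\le V(z)$. By \eqref{eq:Vinf},
\[
u_t(0)\le tV(iY)=-(1+o(1))(1+\eta)^{3/2}\ell .
\]
Thus $E(\ell)\le t$ eventually.

\subsection{A lower bound on $E$}

Fix $0<\eta<1/4$, let $t=\kappa(\mu\ell^2)^{1/3}$, and put $v(w)=tV(z(w)+i\eta)$. This is subharmonic on a neighborhood of $\overline\D$; near $w=-1$ we use the harmonic extension of $V$. On a small such neighborhood, almost everywhere,
\[
|\nabla V(z+i\eta)|=O_\eta\Big(\frac1{1+|z|^2}\Big),\qquad|z'(w)|=\frac{|z+iY|^2}{2Y}\le Y(1+|z|^2).
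\]
So $v$ has Lipschitz constant $O_\eta(tY)=o(1)$ there.

Define $u=v$ on $\overline\D$, and $u(w)=v(1/\bar w)+\ln|w|$ for $|w|>1$. Just outside the unit circle,
\[
u(w)-v(w)\ge\ln|w|-o(1)(|w|-1/|w|)\ge0 .
\]
Hence $u$ satisfies the mean value inequality at points of the circle too, and is subharmonic on $\C$.

On $\overline\D$ we have $u\le0$ and $2u\le t(\min\{|z|,1\}^2-1+3\eta)$. We also have $|1-w|\ge2\min\{|z|,1\}/(Y+1)$. Since $t\to0$, this gives $\ln\rho\ge(1-o(1))\,t\min\{|z|,1\}^2$. By the remark before Lemma~\ref{lem:G}, $u$ is $(1-3\eta-o(1))t$-admissible. Finally,
\[
u(0)=tV(i(Y+\eta))=-(1+o(1))\ell .
\]
By \eqref{eq:concave}, $E(\ell)\ge(1-3\eta-o(1))t$. Letting $\eta\to0$ in both bounds proves Theorem~\ref{thm:kappa}.\qed

\subsection{Numerical bounds on $\kappa$}

We show that $0.413<I<0.424$. By \eqref{eq:kappa}, this gives $3.80<\kappa<3.84$ and completes the proof of Theorem~\ref{thm:explicit}.

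For the upper bound take $F(\zeta)=(1-\theta)\zeta+\theta\sqrt{\zeta^2-k^2}$ with $\theta=0.43$ and $k=0.85$. Then
\[
\int_{-1}^1|F|^2\,dx=\tfrac23\big[(1-\theta)^2+2\theta(1-\theta)(1-k^2)^{3/2}+\theta^2(1-3k^2+4k^3)\big]<0.424 .
\]

For the lower bound let $M(\zeta)=\frac i\pi\big(\zeta\ln\frac{\zeta+1}{\zeta-1}-2\big)$. It is holomorphic on $\HH$ and equals $\frac{2i}{3\pi}\zeta^{-2}+O(\zeta^{-4})$ at infinity. For real $x$ with $|x|>1$, $M(x)$ is a positive multiple of $i$. For $|x|<1$ we have $M(x)=x-iq(x)$, where $q(x)=\frac2\pi(1-x\operatorname{artanh}x)$.

Let $F\in\calF$. Cauchy's theorem on large half-disks gives $\int_{-R}^RFM\,dx\to2/3$. Since $\Im F\ge0$, we have $\Re(FM)\le0$ for $|x|>1$, and $\Re(FM)\le x\Re F+q_+\Im F$ for $|x|<1$. By Cauchy--Schwarz,
\[
\frac49\le\Big(\frac23+\int_{-1}^1q_+^2\,dx\Big)\int_{-1}^1|F|^2\,dx .
\]
Now $x\operatorname{artanh}x\ge x^2+x^4/3$, which exceeds $1$ for $|x|\ge0.9$. Hence
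\[
\int_{-1}^1q_+^2\,dx\le\frac8{\pi^2}\int_0^{0.9}(1-x^2-x^4/3)^2\,dx<\frac8{\pi^2}\cdot0.504<0.409,
\]
and $I>0.413$ follows.\qed

\begin{thebibliography}{DRWY12}

\bibitem[Ber06]{Ber06} B.~Berndtsson. Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains. \emph{Ann. Inst. Fourier} 56, 2006. arXiv:math/0505469.

\bibitem[BL16]{BL16} B.~Berndtsson and L.~Lempert. A proof of the Ohsawa--Takegoshi theorem with sharp estimates. \emph{J. Math. Soc. Japan} 68, 2016.

\bibitem[DOS17]{DOS17} A.~De, R.~O'Donnell and R.~A. Servedio. Sharp bounds for population recovery. arXiv:1703.01474, 2017. Journal version in \emph{Theory of Computing} 16(6):1--20, 2020.

\bibitem[DRWY12]{DRWY12} Z.~Dvir, A.~Rao, A.~Wigderson and A.~Yehudayoff. Restriction access. In \emph{ITCS}, 2012.

\bibitem[LSV79]{LSV79} M.~Lachance, E.~B. Saff and R.~S. Varga. Inequalities for polynomials with a prescribed zero. \emph{Math. Z.} 168, 1979.

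\bibitem[MS13]{MS13} A.~Moitra and M.~Saks. A polynomial time algorithm for lossy population recovery. In \emph{FOCS}, 2013. arXiv:1302.1515.

\bibitem[OS25]{OS25} R.~O'Donnell and S.~Sharma. SPAM tolerance for Pauli error estimation. arXiv:2510.00230, 2025.

\bibitem[Pol91]{Pol91} E.~A. Poletsky. Plurisubharmonic functions as solutions of variational problems. \emph{Proc. Sympos. Pure Math.} 52, Part 1, 1991.

\bibitem[PSW17]{PSW17} Y.~Polyanskiy, A.~T. Suresh and Y.~Wu. Sample complexity of population recovery. In \emph{COLT}, 2017. arXiv:1702.05574.

\bibitem[PW19]{PW19} Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.

\bibitem[WY12]{WY12} A.~Wigderson and A.~Yehudayoff. Population recovery and partial identification. In \emph{FOCS}, 2012.

\end{thebibliography}
\end{document}
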